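# Sinks and attractors of C¹-generic surface diffeomorphisms: short proofs and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arbieto and Morales state that a C¹-generic surface diffeomorphism has finitely many non-trivial attractors. We show that their proof rests on a false proposition, and that the statement implies a case of Smale's density conjecture. We prove the statement under an additional hypothesis, with an explicit local bound. We also give a short proof, at full strength, of their characterization of essential hyperbolicity by spiral sinks.

## 1. Introduction

Let M be a closed connected surface. The paper [AM] states the following for generic f in Diff¹(M).

- **Theorem 2.1.** There are finitely many non-trivial attractors.
- **Theorem 2.3.** The map f is essentially hyperbolic if and only if all its dissipative homoclinic classes are hyperbolic.
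- **Theorem 2.4 and Corollary 2.5.** If f preserves orientation, then essential hyperbolicity, finiteness of sinks and finiteness of spiral sinks are equivalent.
- **Corollary 2.6.** The set of accumulation points of the sinks has no dominated splitting.

**This paper falls short of proving the headline result, Theorem 2.1, at full strength.** Its proof in [AM] uses Proposition 4.3 of that paper, which we disprove in Section 7. I know of no valid proof of Theorem 2.1, and I do not claim that it is false.

### Terminology

An *attracting set* is a non-empty set ⋂ₙ≥₀ fⁿ(V), where V is compact and f(V) ⊂ int V. An *attractor* is a transitive attracting set. It is *non-trivial* if it is not a periodic orbit. The map f is *essentially hyperbolic* if it has finitely many hyperbolic attractors whose basins have dense union.

A periodic orbit of period n is *dissipative* if |det Dfⁿ| < 1 on it, and *area-expanding* if |det Dfⁿ| > 1. A sink is *spiral* if its eigenvalues are not real. A *good sink* means a spiral sink if f preserves an orientation of M, and any sink otherwise.

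A *class* is a chain-recurrence class. It is *dissipative* if it contains a dissipative periodic orbit. Orbits of sinks and sources count as hyperbolic sets. Limits of compact sets are taken in the Hausdorff metric. A *sink limit* is a limit of distinct orbits of good sinks, and a *source limit* is a sink limit of f⁻¹.

### Results

**Theorem A.** *For generic f the following are equivalent.*

1. *There are finitely many sinks.*
2. *There are finitely many good sinks.*
3. *The dissipative classes are finite in number and hyperbolic.*
4. *The map f is essentially hyperbolic.*

*Moreover, every limit of distinct sink orbits is a sink limit and has no dominated splitting.*

This contains Theorem 2.4, Corollaries 2.5 and 2.6, and the "only if" half of Theorem 2.3 of [AM].

**Theorem B.** *For generic f:*

1. *An open set U with no area-expanding periodic point contains at most dim H₁(U; ℤ/2) non-trivial attractors.*
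2. *Every limit of distinct non-trivial attractors is a sink limit and meets a source limit.*

*In particular, f has finitely many non-trivial attractors unless some point is accumulated both by sinks and by sources.*

The hypothesis of the last sentence allows infinitely many sinks and infinitely many sources. The next result shows what removing it would involve.

**Theorem C.** *If a generic f has a non-hyperbolic homoclinic class containing a dissipative saddle and an area-expanding saddle, then f has infinitely many non-trivial attractors.*

So Theorem 2.1 of [AM] implies that, generically, every homoclinic class with saddles of both kinds is hyperbolic. This is a case of Smale's conjecture on the C¹-density of hyperbolicity on surfaces (see [ABCD] and [Cr, §1.1]). To my knowledge this case is open.

### Previous work and what is new

The equivalence of (1) and (4) in Theorem A is due to Araujo [Ar]. The shortest earlier proof I know is Potrie's [Po, §3.1], from which I take the use of measures that do not expand area. The spiral-sink criterion is due to [AM].

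The principle that lack of domination produces sinks or sources is due to Mañé [Ma] and was developed in [BDP, BGV]. Lemma 2 below is a variant of it. The idea that hyperbolic attractors on surfaces enclose repelling sets is Plykin's [Pl]. Potrie [Po] notes that, generically, a dissipative disc contains no non-trivial attractor. Theorem C is the surface version of the universal-dynamics mechanism of Bonatti and Díaz [BD], and I claim no novelty for it.

The contributions are the counterexample, Theorem B (which I have not found in the literature), and the simpler proof of Theorem A. That proof obtains spiral sinks directly, by making a trace vanish. It needs no degenerate points, angle estimates or Pliss lemma, and it never creates or unfolds a tangency. Its three deep inputs, from [Ma], [BC] and [PS], are all used in [AM] too.

## 2. Tools

We use the following published results.

**(T1) Franks' lemma [F].** A small change of the derivative along a periodic orbit is realized by a C¹-small perturbation preserving that orbit. The bounds are independent of the period and locally uniform in the map. The new map can be taken linear in exponential charts near the orbit.

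**(T2) Ergodic closing lemma [Ma].** For any f and any ergodic probability μ, there are gₖ → f with periodic orbits whose invariant probabilities converge to μ.

**(T3) Generic classes ([BC]; see [Cr, §2.3]).** For generic f all periodic orbits are hyperbolic, the class of a saddle p is its homoclinic class H(p), and saddles in the same class are homoclinically related.

**(T4) Pujals–Sambarino [PS, Theorem B].** Let g be a C² Kupka–Smale diffeomorphism with no normally hyperbolic periodic circle carrying an irrational rotation. Such maps are dense in Diff¹(M). Every compact invariant subset of Ω(g) that has a dominated splitting and contains no sink or source is hyperbolic.

**(T5) Classical hyperbolic theory [Bo, BDV].**

- (a) Periodic orbits converging to a hyperbolic set eventually lie in one class, because their local invariant manifolds have uniform size.
- (b) Let p, q be homoclinically related saddles, possibly equal, and let t ∈ [0,1]. There are saddle orbits in H(p) converging to H(p) whose invariant probabilities converge to tμₚ + (1−t)μ_q. Here μₚ and μ_q are the invariant probabilities on the two orbits.
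- (c) If a hyperbolic class C is not an attractor, then {x : ω(x) ⊂ C} is meagre.
- (d) The stable manifolds of a non-trivial hyperbolic attractor form a one-dimensional C⁰ foliation of its basin.

We also use that hyperbolicity and domination persist for nearby invariant sets of nearby maps, and that domination with fixed constants passes to limits.

**The Baire principle.** The boundary of an open set is nowhere dense. Hence, given countably many open subsets of Diff¹(M), a generic f in the closure of one of them belongs to it. We apply this to the following open conditions:

- there is a dissipative periodic point in V;
- there is a good sink of period at least N whose orbit belongs to 𝒱;
- there are at least N non-trivial hyperbolic attractors.

Here V and 𝒱 range over countable bases of M and of the space of compact subsets of M. We take our residual set to be invariant under f ↦ f⁻¹.

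The following consequence of (T4) is well known (compare [ABCD, Theorem 2]). We include the deduction.

**Lemma 1.** *For generic f, every chain-transitive compact invariant set with a dominated splitting is hyperbolic.*

*Proof.* Let K be a finite union of closed balls from a countable basis, and let Λ_g be the maximal g-invariant subset of K. Let 𝒟_K be the open set of maps g for which Λ_g is empty or dominated. Let 𝒪_K be the interior of the set of maps whose chain-transitive sets in K are all hyperbolic. Every dominated compact invariant set of f lies in some K with f ∈ 𝒟_K. By the Baire principle, it suffices to show that 𝒟_K lies in the closure of 𝒪_K.

Take g ∈ 𝒟_K as in (T4), with splitting E ⊕ F on Λ_g. Remove from Λ_g the open basins of all sinks and sources, leaving a compact invariant set X. By (T4), X ∩ Ω(g) is hyperbolic. So every invariant measure on X has negative exponent along E and positive exponent along F. These bundles are continuous and one-dimensional, so X is hyperbolic.

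Choose an open neighbourhood V of X in which all compact invariant sets of all maps near g are hyperbolic. The compact set Λ_g ∖ V is covered by finitely many of the removed basins. For h near g, the set Λ_h is therefore covered by V and the basins of the continued sinks and sources. A chain-transitive set of h in K thus either lies in V or is one of those orbits. Hence g ∈ 𝒪_K. ∎

## 3. Domination or trace zero

**Lemma 2.** *Let f ∈ Diff¹(M), let L ≥ 1 be an integer, and let γ be a periodic orbit of period n > L with real eigenvalues. Then one of the following holds.*

1. *The orbit γ has a dominated splitting whose constants depend only on f and L.*
2. *There are linear maps Uₓ of TₓM, for x ∈ γ, with det Uₓ = 1 and ‖Uₓ − I‖ ≤ 2/√L, such that the product of the maps Df(x)Uₓ around γ has trace zero.*

*Proof.* Let the eigenvalues be λ and σ, with |λ| ≤ |σ|. Choose an invariant line field E along γ belonging to λ, and orthonormal bases with first vector in E. With indices mod n, the derivatives are

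$$A_i=\begin{pmatrix}a_i&c_i\\0&d_i\end{pmatrix},\qquad \prod a_i=\lambda,\qquad \prod d_i=\sigma .$$

Put

$$\rho(i,m)=\prod_{j=i-m}^{i-1}\frac{a_j}{d_j}.$$

*Case 1: for every i there is m ∈ {1,…,L} with |ρ(i,m)| ≤ 1/2.*

Concatenating such blocks gives $|\rho(i,m)|\le K\,2^{-m/L}$ for all i and m, where K depends only on f and L. Hence the numbers

$$u_i=\sum_{m\ge0}\rho(i,m)\,\frac{c_{i-m-1}}{d_{i-m-1}}$$

are bounded in terms of f and L. They satisfy $d_iu_{i+1}=a_iu_i+c_i$, that is, $A_i(u_i,1)=d_i(u_{i+1},1)$. So the vectors (uᵢ,1) span an invariant line field F. Over m steps starting at i, the growth along E divided by the growth along F is at most

$$|\rho(i+m,m)|\,\sqrt{1+u_i^2}.$$

This proves (1).

*Case 2: Case 1 fails.* After shifting indices, |ρ(n,m)| > 1/2 for m = 1,…,L.

For j = n−L,…,n−1 let

$$U_j=\begin{pmatrix}1&s_j\\0&1\end{pmatrix},\qquad s_j=\pm\frac2{\sqrt L}.$$

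Replace Aⱼ by AⱼUⱼ for these j. The product Aₙ₋₁⋯A₀ stays upper triangular with diagonal (λ,σ), and its upper right entry changes from c to

$$c'=c+\sigma\sum_{j=n-L}^{n-1}s_j\,\rho(n,n-j).$$

Choose the signs so that there is no cancellation. Then |c′| ≥ √L |σ|.

The index 0 has not been used, since n > L. Put

$$U_0=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad t=-\frac{\lambda+\sigma}{c'},$$

and let the remaining Uⱼ be the identity. Then |t| ≤ 2/√L, and the new product has trace λ + σ + tc′ = 0. This proves (2). ∎

**Proposition 3.** *Let f be generic, and let Cₖ be dissipative classes converging to Λ. Then one of the following holds.*

- *(a) Λ is hyperbolic, and Cₖ = Λ for all large k.*
- *(b) Λ is a sink limit, is not hyperbolic, and has no dominated splitting.*

*Proof.* Each Cₖ is the orbit of a sink or the homoclinic class of a dissipative saddle. By (T5b) we can choose dissipative periodic orbits γₖ ⊂ Cₖ with γₖ → Λ. In particular Λ is chain-transitive. If Λ is hyperbolic, (T5a) gives (a).

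Suppose Λ is not hyperbolic. By Lemma 1 it has no dominated splitting. The periods of γₖ tend to infinity, since otherwise Λ would be a periodic orbit, hence hyperbolic. If infinitely many γₖ have non-real eigenvalues, these are spiral sinks and (b) follows.

Otherwise apply Lemma 2. For each L, alternative (1) holds for only finitely many k, since Λ is not dominated. So alternative (2) holds for all large k. The new return matrix has trace 0 and determinant δ with |δ| < 1, so its eigenvalues are ±√(−δ). They have modulus less than 1. They are non-real if f preserves orientation, because then δ > 0.

Let L → ∞ and apply (T1). We obtain maps arbitrarily near f with good sinks of arbitrarily large period, whose orbits are arbitrarily near Λ. By the Baire principle, f itself has such sinks. ∎

## 4. Proof of Theorem A

**Lemma 4.** *Let f be generic, and let D be the closure of its dissipative periodic points. Then ω(x) meets D for a residual set of points x. In particular, every attracting set contains a dissipative periodic orbit.*

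*Proof.* The integral of |det Dfⁿ| equals the area of M. By Fatou's lemma, liminf |det Dfⁿ(x)| < ∞ almost everywhere. Hence the G_δ set

$$G=\Big\{x:\ \liminf_{n\to\infty}\tfrac1n\log|\det Df^n(x)|\le0\Big\}$$

is dense.

Let x ∈ G. A suitable limit of its empirical measures is an invariant probability on ω(x) for which the integral of log|det Df| is at most 0. Some ergodic component μ has the same properties.

Take the periodic orbits given by (T2) for μ. Multiplying the derivatives along them by scalars tending to 1 makes them dissipative. So by (T1):

> (∗) Every point of supp μ is a limit of dissipative periodic points of maps converging to f.

No genericity has been used so far. The Baire principle now gives supp μ ⊂ D.

Finally, let A be an attracting set and take x ∈ G in its basin. Then A meets D, so the open basin contains a dissipative periodic point. That point lies in A. ∎

*Proof of Theorem A.* The implication (1)⇒(2) is trivial.

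(2)⇒(3). There are no sink limits, so alternative (a) of Proposition 3 always holds. Applied to constant sequences, it shows that each dissipative class is hyperbolic. It also shows that no sequence of distinct dissipative classes converges. By compactness there are finitely many.

(3)⇒(4). The union of the dissipative classes is closed, so it contains D. Every ω-limit set lies in a single class. By Lemma 4, for a residual set of x, the set ω(x) lies in one of these finitely many hyperbolic classes. By (T5c), those that are not attractors account for a meagre set of x. The basins of the others therefore have dense union.

(4)⇒(1). The basin of a sink meets the basin of one of the finitely many attractors. The orbit of the sink then equals that attractor.

The last assertion is Proposition 3 applied to distinct sink orbits. ∎

## 5. Proof of Theorem B

Let f be generic. A non-trivial attractor A is a class, and it is dissipative by Lemma 4. All periodic orbits near A lie in A, and A contains no sink, so A is not a sink limit. Proposition 3, applied to a constant sequence, shows that A is hyperbolic.

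All homology below has coefficients in ℤ/2.

*Proof of (1).* Suppose U contains distinct non-trivial attractors A₁,…,Aᵣ with r > dim H₁(U). Their basins B₁,…,Bᵣ are open and disjoint. Let B be their union. We shall find an area-expanding periodic point in U.

**Step 1: H₁(Bᵢ) ≠ 0.** Otherwise each component of Bᵢ is a plane or a sphere. By (T5d) it is foliated by stable manifolds, so it is a plane. By the Poincaré–Bendixson argument, a leaf of a foliation of the plane meets a transversal at most once. But for a periodic point p ∈ Aᵢ, the leaf Wˢ(p) meets the local unstable manifold of p both at p and at other homoclinic points. This is a contradiction.

**Step 2: U contains a component of R = M ∖ B.** Choose a C¹ simple closed curve cᵢ ⊂ Bᵢ that is non-zero in H₁(Bᵢ). Its iterates are also non-zero, and they eventually lie in any neighbourhood of Aᵢ. So we may assume cᵢ ⊂ U.

Since r > dim H₁(U), some non-empty union z of these disjoint curves bounds a compact region W ⊂ U. The cycle z is non-zero in H₁(B) = ⊕ H₁(Bᵢ), so W is not contained in B. Let R₀ be a connected component of R meeting W. It misses the frontier of W, which lies in z ⊂ B. Hence R₀ ⊂ W ⊂ U.

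**Step 3: R₀ contains an area-expanding periodic point.** Take a compact subsurface in B that is a trapping neighbourhood of A₁ ∪ … ∪ Aᵣ, and let N be the closure of its complement. Then f⁻¹(N) ⊂ int N and R = ⋂ₙ≥₀ f⁻ⁿ(N).

These nested compact sets all have the same finite number of components. So R has finitely many components, and f permutes them. The union of the iterates of R₀ is thus invariant, open and closed in R. It is therefore an attracting set for f⁻¹. By Lemma 4 for f⁻¹, it contains an area-expanding periodic orbit of f. This orbit meets R₀ ⊂ U, which proves (1).

*Proof of (2).* Let distinct non-trivial attractors converge to Λ. By Proposition 3, Λ is a sink limit and is not hyperbolic.

Choose neighbourhoods Uₖ shrinking to Λ that are interiors of compact subsurfaces. Each has finite-dimensional homology and contains infinitely many of the attractors. By (1), each contains an area-expanding periodic point qₖ. Along a subsequence, the classes of the qₖ converge to a set Λ′ that meets Λ.

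By Proposition 3 for f⁻¹, the set Λ′ is a hyperbolic class or a source limit. In the first case it would contain the chain-transitive set Λ, which is not hyperbolic. So Λ′ is a source limit.

The final sentence of Theorem B follows by compactness of the space of compact subsets of M. ∎

## 6. Proof of Theorem C

This section and the next use one more published fact. It goes back to [NRT]; see [Tu, Theorem 2 and the discussion after it].

**(T6)** There are diffeomorphisms of the disc, equal to the identity near the boundary and arbitrarily C¹-close to the identity, that have a non-trivial hyperbolic attractor.

Let H be a class as in Theorem C. By Lemma 1 it has no dominated splitting. By (T3) and (T5b), there are saddle orbits γₖ → H along which the average of log|det Df| tends to 0. Their periods tend to infinity.

As in Proposition 3, for each L alternative (2) of Lemma 2 holds for all large k. After applying it, multiply the derivatives by scalars tending to 1 so that the determinant of the return matrix P becomes ±1. Since tr P = 0, we have P⁴ = I.

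By (T1), there is g arbitrarily near f whose return map near a periodic point is the linear map P. So g has a small disc Δ and an integer m such that Δ,…,gᵐ⁻¹(Δ) are disjoint and gᵐ is the identity on Δ.

Compose g with maps from (T6) supported in N disjoint subdiscs of Δ. This arbitrarily small perturbation has at least N non-trivial hyperbolic attractors. By the Baire principle, so does f, for every N. ∎

## 7. The counterexample

In [AM], Saddle\*_d(f) is the set of limits of dissipative saddles xₖ of maps fₖ → f. The set Deg(f) consists of the limits for which, in addition, the least angle between the stable and unstable lines along the orbit of xₖ tends to 0. Proposition 4.3 of [AM] asserts that Saddle\*_d(f) ∖ Deg(f) has a dominated splitting for every f.

**Proposition 5.** *On every closed surface there is f for which this assertion fails.*

*Proof.* Take disjoint closed discs Δₖ converging to a point z outside all of them. By (T6), choose diffeomorphisms hₖ supported in Δₖ, each with a non-trivial hyperbolic attractor Aₖ, such that hₖ → id in the C¹ topology. Let f equal hₖ on Δₖ and the identity elsewhere. Then f is a C¹ diffeomorphism with f(z) = z and Df(z) = I.

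Fix k. For g near f, every periodic point of g near Aₖ lies in the hyperbolic continuation of Aₖ. It is therefore a saddle, and the angles along its orbit are bounded below by a positive constant depending only on k. So Aₖ misses Deg(f).

Statement (∗) holds for every diffeomorphism. Applied to a point of G in the basin of Aₖ, it shows that Aₖ meets Saddle\*_d(f).

Thus z lies in the closure of Saddle\*_d(f) ∖ Deg(f). A dominated splitting on this set would extend to z. That is impossible, since z is fixed and Df(z) = I. ∎

The error in [AM, §6] is an exchange of quantifiers. The proof seeks one domination time J₀ valid at all points x ∉ Deg(f). It negates this as though a single such x failed for every J₀. In fact x may depend on J₀ and approach Deg(f).

This is harmless when Deg(f) is empty, which is the only case needed for their Theorem 2.4. The general case is used in their proofs of Theorems 2.1 and 2.2, of the "if" half of Theorem 2.3, and of Corollary 2.7 (the conjecture of [ABCD]). Those statements are therefore not established in [AM], and they are not established here. Our example is not generic, so it refutes the proposition and not those statements.

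By Theorem B, Theorem 2.1 would follow if sinks and sources of a generic surface diffeomorphism never accumulated at a common point. By Theorem C, any proof of it must exclude generic non-hyperbolic homoclinic classes containing both dissipative and area-expanding saddles.
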